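\documentclass[12pt]{amsart}
\usepackage[left=1.2in,bottom=1.1in,right=1.2in,top=1.2in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\bd}{\partial}
\newcommand{\rmv}{\smallsetminus}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Haken Manifolds Contain Surfaces of Every Topological Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed Haken 3-manifold contains, for each $n\geq 0$, a connected surface of topological index exactly $n$. We also show that a manifold with a Heegaard splitting of high distance contains Heegaard surfaces of every positive index up to a bound linear in the distance; this applies to random hyperbolic manifolds. Both results come from deciding exactly which Heegaard surfaces are topologically minimal, in a thickened surface and in the low genus range of a high distance manifold, and estimating their indices from both sides.
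\end{abstract}

\maketitle

\section{Introduction}

The compressing disks of a surface in a 3-manifold form a simplicial complex, and Bachman \cite{Bac} proposed reading the first non-trivial homotopy group of this complex as a Morse index. Incompressible surfaces have \emph{topological index} zero, strongly irreducible surfaces have index one, and a surface whose disk complex is not contractible is called \emph{topologically minimal}. He asked which indices occur in which manifolds. An upper bound for an index requires one essential sphere in the disk complex. A lower bound requires filling in every sphere of smaller dimension, and few are known.

Bachman and Johnson \cite{BJ} built, for each $n$, a toroidal manifold with a Heegaard surface of index $n$, and Campisi and Rathbun \cite{CR} built a hyperbolic one. In both constructions the manifold changes with $n$, and is assembled from $n$ complicated blocks whose boundaries force the index up. In $S^3$ the Heegaard surface of genus $g$ has index $2g-1$, by work of Appel \cite{App} and of Campisi and Torres \cite{CT}; see also Iguchi \cite{Igu}. Lee \cite{Lee} tubed together $n+1$ copies of an incompressible surface and proved that the result has index at most $n$, but did not show that these indices grow.

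It is natural to ask whether high index needs a specially designed manifold at all. We show that it does not.

\begin{theorem}\label{theorem:Haken}
Every closed, orientable Haken 3-manifold contains, for each $n\geq 0$, a connected two-sided surface of topological index exactly $n$.
\end{theorem}

The surfaces are Lee's, and the theorem is a special case of a statement about all Heegaard surfaces of a product. Call a closed surface in $F\times I$ \emph{odd} or \emph{even} according to its mod 2 intersection number with a vertical arc.

\begin{theorem}\label{theorem:Product}
Let $F$ be a closed, connected, orientable surface of genus $h\geq 1$, and let $H$ be a Heegaard surface of genus $g$ for $F\times I$. Write $g=mh+r$, where $m$ is the largest integer that has the parity of $H$ and satisfies $mh\leq g$. If $m=1$ and $r>0$, then the disk complex of $H$ is contractible. In all other cases $H$ is topologically minimal, and
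\[ m-1+r\ \leq\ \ind(H)\ \leq\ m-1+2r. \]
\end{theorem}

The same picture governs Heegaard surfaces of closed manifolds, Haken or not, at every genus that is small compared with the Hempel distance of some splitting.

\begin{theorem}\label{theorem:Distance}
There is a universal constant $C$ with the following property. Let $M$ be a closed, orientable 3-manifold with a Heegaard surface of genus $h\geq 2$ and distance $d$. Let $H$ be any Heegaard surface of $M$ whose genus $g$ satisfies $Cg<d$, and write $g=mh+r$ with $0\leq r<h$. Then $m\geq 1$. If $m=1$ and $r>0$, then the disk complex of $H$ is contractible. In all other cases $H$ is topologically minimal, and
\[ m+r\ \leq\ \ind(H)\ \leq\ m+2r. \]
In particular, $M$ has a Heegaard surface of index exactly $n$ whenever $1\leq n<d/(Ch)$.
\end{theorem}

\begin{cor}\label{cor:Random}
Fix $h\geq 2$ and a finite symmetric generating set for the mapping class group in genus $h$. Glue two handlebodies by a random word of length $L$. There is a $c>0$ so that, with probability tending to one, the resulting manifold is hyperbolic and contains Heegaard surfaces of each index $1,2,\dots,\lfloor cL\rfloor$.
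\end{cor}

Theorem \ref{theorem:Distance} also shows that the index is not monotone under stabilization. For $h,m\geq3$, it exceeds $m$ in genus $mh-1$ and falls to $m$ in genus $mh$. When $r>0$ we do not find the exact index in either theorem, though we expect the upper bounds to be the true values.

Our lower bounds start from Bachman's families of pinched surfaces \cite{Bac}. We simplify such a family against vertical annuli, allowing different members to use different parallel copies of an annulus, so that all the moves have disjoint supports. Surgery in families along disjoint surfaces is borrowed from min-max theory; see Chu and Li \cite{CL}. The upper bounds use a cyclohedral sphere built from a closed chain of disks, modeled on Broaddus's associahedral sphere in the curve complex \cite{Bro}.

Section \ref{section:Definitions} sets up the families and the moves. Theorems \ref{theorem:Product} and \ref{theorem:Haken} are proved in Section \ref{section:Product}, and Theorem \ref{theorem:Distance} and its corollary in Section \ref{section:Distance}.

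\section{Definitions}\label{section:Definitions}

All 3-manifolds are compact and orientable. Chains and reduced homology have coefficients in $\mathbb{Z}/2$.

\begin{definition}
Let $H$ be a closed, connected, two-sided surface in the interior of an irreducible 3-manifold $N$. A \emph{meridian} is an essential simple closed curve in $H$ that bounds a disk in $N$ with interior disjoint from $H$. The \emph{disk complex} $\D_N(H)$ is the full subcomplex of the curve complex of $H$ spanned by the meridians. The surface is \emph{topologically minimal} if $\D_N(H)$ is not contractible. Its \emph{topological index} $\ind(H)$ is then $0$ if $\D_N(H)$ is empty, and otherwise is the least $n$ for which $\pi_{n-1}(\D_N(H))$ is non-trivial.
\end{definition}

This is the complex used in \cite{CR}. In \cite{Bac} a curve bounding disks on both sides gives two adjacent vertices, which does not change the homotopy type. By the Hurewicz theorem, a non-zero class in $\widetilde H_{n-1}(\D_N(H))$ shows that $\ind(H)\leq n$.

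\begin{definition}
If $M=V\cup_\Sigma W$ is a Heegaard splitting, let $\D_V$ and $\D_W$ be the sets of curves in $\Sigma$ bounding essential disks in $V$ and in $W$. The \emph{distance} of the splitting is the distance between these sets in the curve complex of $\Sigma$ \cite{Hem}.
\end{definition}

Curves in $\Sigma$ that intersect $i$ times are at distance at most $i+1$, provided $\Sigma$ has genus at least two.

For the rest of this section $H$ is separating, has genus $g\geq2$, and is not contained in a ball of $N$. We use two standard consequences of irreducibility. Exchanging a subdisk of $H$ for another disk with the same boundary, so as to obtain an embedded surface, does not change the isotopy class of $H$. A closed surface obtained by attaching disks to a subsurface that lies in a ball is itself contained in a ball. By the second fact, if a ball contains an essential curve of $H$ and its boundary is transverse to $H$, then its boundary meets $H$ in an essential circle.

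Let $X$ be the closed $n$-ball.

\begin{definition}
A \emph{nodal family} is a family of compact sets $Z_x\subset \operatorname{int}N$, for $x\in X$, cut out by a smooth function on $X\times N$, so that
\begin{enumerate}
\item each $Z_x$ is a smooth surface apart from finitely many \emph{nodes}, modeled on the cone $u^2+v^2=w^2$, and
\item after each node is opened into a thin neck, one component $\wh H_x$ is isotopic to $H$ and all other components are spheres.
\end{enumerate}
We write $H_x$ for the component of $Z_x$ that gives rise to $\wh H_x$. A node of $H_x$ is \emph{essential} if the waist of its neck is essential in $\wh H_x$.
\end{definition}

When $y$ is near $x$, each node of $Z_x$ persists, opens, or splits apart, and by (2) an essential node cannot split. So $H_y$ lies near $H_x$, and $\wh H_y$ is obtained from $\wh H_x$ by a small isotopy and exchanges of disks. This identifies the curves and meridians of nearby surfaces. Since $X$ is simply connected, all of them are identified with those of $H$. The waists of the essential nodes of $H_x$ therefore span a simplex $\sigma(x)$ of $\D_N(H)$, possibly empty, and $\sigma(y)\subset\sigma(x)$ for $y$ near $x$. We set
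\[ X^0=\overline{\{x\in X:\sigma(x)=\emptyset\}}. \]

Compression along a disk $D$ can be performed continuously. In a thin product $D\times(-\epsilon,\epsilon)$, replace the annulus $\bd D\times(-\epsilon,\epsilon)$ by $\{(p,w):u(p)=s\beta(w)\}$. Here $u$ vanishes on $\bd D$, the function $\beta$ is a bump function, and each has a single non-degenerate maximum, of value $1$. As $s$ increases from $0$ the annulus narrows. It is \emph{pinched} to a node when $s=1$, and splits when $s>1$. The node may be placed at any chosen interior point of $D$.

We modify nodal families by two kinds of \emph{moves}. The first is ambient isotopy, depending on $x$. The second is \emph{cutting} along a compact surface $S$, which we now describe.

Suppose that $S$ is transverse to $Z_x$ and misses its nodes, and that $\bd S$ misses $H_x$. Call a circle \emph{trivial} if it bounds a disk in $S$; if $S$ is a sphere, fix a base point off $Z_x$ and use the disks that avoid it. List the trivial circles of $H_x\cap S$, together with all the circles of $Z_x\cap S$ they enclose, innermost first. End the list at the first circle that is essential in $\wh H_x$, if there is one. These circles persist over a small neighborhood $U$ of $x$. Compress along them in order, except that an essential circle is only pinched. A cut-off function supported in $U$, and equal to $1$ on a smaller open set $U'$, determines how far this process is carried at each parameter. The result is a nodal family, changed only near $S$, and it has the following property.
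\begin{equation}\label{eq:cut}
\parbox{0.85\textwidth}{If the list ended with an essential circle, then $U'$ is now disjoint from $X^0$. Otherwise $H_y\cap S$ has no trivial circles for $y\in U'$.}
\end{equation}

Several cuts can be made simultaneously, provided their surfaces are disjoint whenever their sets $U$ overlap. In particular, suppose each point of a compact subset of $X$ is assigned a suitable surface $S$ from a product family $S\times[0,1]$. Then we may cover the compact set by finitely many sets $U'$, perturb the corresponding copies of $S$ to be distinct, and cut along all of them.

Moves never remove an essential node, so they can only shrink $X^0$. In all our families the nodes occur at finitely many fixed points of $N$, and isotopies are stationary near those points.

\begin{lemma}\label{lemma:Criterion}
For each map $\phi\colon S^{n-1}\to\D_N(H)$ there is a nodal family over $X$ with the following property. If some finite sequence of moves makes $X^0$ empty, then $\phi$ is null-homotopic.
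\end{lemma}

\begin{proof}
The family is that of \cite[Section 3]{Bac}. Take $\phi$ simplicial. Choose a disk $D_v$ for each vertex $v$ in its image, so that adjacent vertices have disjoint disks. For instance, use geodesic curves and least area disks in metrics with convex boundary on the two sides of $H$ \cite{MY}. Choose smooth functions $s_v\colon X\to[0,1]$ so that the vertices with $s_v(x)>0$ always span a simplex. For $x\in\bd X$, require that they lie in the smallest simplex containing $\phi(x)$, and that some $s_v(x)$ equals $1$. Let $Z_x$ be obtained from $H$ by narrowing it along each $D_v$ by the amount $s_v(x)$.

Suppose that after some moves every $\sigma(x)$ is non-empty. Subdivide $X$ finely, and send each vertex $x$ to a vertex of $\sigma(x)$. If $x\in\bd X$, use a vertex $v$ with $s_v(x)=1$. Each small simplex is sent into a single $\sigma(y)$, so this defines a simplicial map $X\to\D_N(H)$. Its restriction to $\bd X$ is homotopic to $\phi$.
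\end{proof}

The last sentence of the next lemma is essentially due to Bachman \cite{Bac}.

\begin{lemma}\label{lemma:Handlebody}
Suppose $K\subset X$ is compact, and $H_x$ lies in the interior of a fixed handlebody $J\subset N$ for all $x\in K$. Then cuts over a small neighborhood of $K$ make $K\cap X^0$ empty. Consequently, if $N$ is a handlebody then $\D_N(H)$ is contractible.
\end{lemma}

\begin{proof}
Let $S$ be a system of disks cutting $J$ into a ball, and cut along parallel copies of $S$ over $K$. Every circle in $S$ is trivial. By \eqref{eq:cut}, if $x\in K\cap X^0$ afterwards, then $H_x$ misses a copy of $S$ and so lies in a ball. This is impossible. The last statement follows from Lemma \ref{lemma:Criterion}.
\end{proof}

Finally, we need general position. Let $S$ be a surface missing the nodes, and let $Y\subset X$ be a submanifold. Perturb the family by a small isotopy near $S$. By multijet transversality, for each $x\in Y$ the set $H_x\cap S$ is then a finite graph, and its vertices of valence $2k_j\geq 4$ satisfy
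\begin{equation}\label{eq:generic}
\sum_j (k_j-1)\leq \dim Y.
\end{equation}
Indeed, at such a vertex the defining function on $S$ vanishes to order at least $k_j$, a condition of codimension $k_j(k_j+1)/2-2\geq k_j-1$. If $S$ ranges over a one-parameter family of surfaces, the same holds with $\dim Y+1$ in place of $\dim Y$.

\section{Theorems \ref{theorem:Product} and \ref{theorem:Haken}}\label{section:Product}

\subsection{The construction}

Let $m\geq2$ and $k\geq1$. Take $m$ level copies of $F$ in $F\times I$, numbered from the bottom, and take disjoint, parallel, essential loops $\lambda_1,\dots,\lambda_{m-1}$ in $F$. Join the first two levels by $k$ vertical tubes over points of $\lambda_1$. For $2\leq i\leq m-1$, join levels $i$ and $i+1$ by one vertical tube over a point of $\lambda_i$. Call the result $H(m,k)$. It has genus $mh+k-1$ and the parity of $m$.

The tubed levels cut off two collars and $m-1$ handlebodies, and the insides of the tubes join alternate regions by 1-handles. So $H(m,k)$ is a Heegaard surface. Scharlemann and Thompson \cite{ST} proved that every Heegaard surface of $F\times I$ is a level surface, or $H(2,1)$, or a stabilization of one of these. It is therefore determined up to isotopy by its genus and parity. Thus the surface in Theorem \ref{theorem:Product} is $H(m,r+1)$ whenever $m\geq 2$.

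Let $a_1,\dots,a_k$ be the waists of the tubes over $\lambda_1$, in cyclic order. Let $b_j$ be the boundary of the vertical disk between the first two levels that lies over the arc of $\lambda_1$ from tube $j$ to tube $j+1$ (indices mod $k$). For $i\geq 2$, let $t_i$ be the waist of the tube over $\lambda_i$, and let $d_i$ be the boundary of the vertical disk between levels $i$ and $i+1$ that lies over the rest of $\lambda_i$. When $k=1$ we also write $t_1=a_1$ and $d_1=b_1$.

\subsection{Bounding from above}

Consider the cyclically ordered list $a_1,b_1,\dots,a_k,b_k$. Let $\mathcal N_k$ be the complex whose vertices are the non-empty proper cyclic intervals of this list. A set of intervals spans a simplex if any two of them are either nested, or disjoint and non-adjacent. This complex is dual to the boundary of the cyclohedron, and is a sphere of dimension $2k-2$ \cite{CD}.

To each interval assign one boundary curve, chosen arbitrarily, of a regular neighborhood of the union of its curves. Each such curve is a meridian. If both ends of the interval are among the $a_j$, the curve lies in the first or second level and encircles the feet of the corresponding tubes; it bounds a disk capping off those tubes. Otherwise the curve bounds a vertical disk, lying over an arc near $\lambda_1$. Compatible intervals have disjoint curves, and all these curves miss $t_i$ and $d_i$ for $i\geq 2$. We obtain a simplicial map
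\[ \mathcal N_k*\{t_2,d_2\}*\dots*\{t_{m-1},d_{m-1}\}\longrightarrow\D_{F\times I}(H(m,k)). \]
The domain is a sphere of dimension $m-2+2(k-1)$. Let $z_k$ denote the image of its fundamental cycle, for any of the possible choices.

\begin{lemma}\label{lemma:Peel}
Let $k\geq2$, and let $N$ be an irreducible manifold containing $F\times I$. There is a chain map $P$, lowering degree by two, from the augmented chains of $\D_N(H(m,k))$ to those of $\D_N(H(m,k-1))$. It commutes with inclusions between such manifolds $N$, and $P(z_k)$ is one of the cycles $z_{k-1}$.
\end{lemma}

\begin{proof}
Let $c$ be the curve of the interval $T=\{a_k,b_k\}$. As $a_k$ and $b_k$ meet once and bound disks on opposite sides, $c$ lies on a sphere that cuts off a standard handle in a ball. Removing this handle gives $H(m,k-1)$.

A meridian in the link of the edge $[c,a_k]$ lies outside the handle. Its disk can be made disjoint from the sphere, so it becomes a meridian of $H(m,k-1)$. This gives a simplicial map from the link to $\D_N(H(m,k-1))$. Define $P$ to be zero on simplices that do not contain $[c,a_k]$. On a simplex that contains this edge, delete the edge and apply the simplicial map. Then $P$ is a chain map, and its definition does not depend on $N$.

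From the description of the curves above, $T$ is the only interval assigned to $c$, and $\{a_k\}$ is the only interval compatible with $T$ that is assigned to $a_k$. The link of the edge $[T,\{a_k\}]$ in $\mathcal N_k$ is a copy of $\mathcal N_{k-1}$. Here an interval of the shorter list corresponds to itself if it contains neither $b_{k-1}$ nor $a_1$, and to its union with $T$ otherwise. Removing the handle fills in tube $k$ and merges the two arcs of $\lambda_1$ beside it. It therefore carries the curve of each interval in this link to a curve of the corresponding interval for $k-1$. The curves $t_i$ and $d_i$ are unaffected.
\end{proof}

\begin{proposition}\label{prop:ProductAbove}
The surface $H(m,k)$ is topologically minimal in $F\times I$, with index at most $m-1+2(k-1)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:Peel} it suffices to show that $z_1$ is not a boundary. This cycle contains the simplex $[t_1,\dots,t_{m-1}]$ exactly once, so it is enough to see that this simplex is maximal.

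A meridian disjoint from every $t_i$ lies in one of the punctured levels. Its disk can be made disjoint from the tube disks on the same side, and so lies in the region just above or just below that level. That region is a product over the level, punctured at most once. So the meridian bounds a disk in the level containing the foot of just one tube, and it is one of the $t_i$.
\end{proof}

\subsection{Bounding from below}

The next proposition is stated with enough generality for use in Section \ref{section:Distance}. As in Section \ref{section:Definitions}, $H$ is a connected separating surface of genus $g$ that is not contained in a ball.

\begin{proposition}\label{prop:Descent}
Let $F\times I\subset N$ and $g>h$. Consider a nodal family and a compact submanifold $Y\subset X$, so that $H_x$ lies in the interior of $F\times I$ for every $x\in Y\cap X^0$. Suppose that
\[ \dim Y<g-1-\mu(h-1) \]
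for every integer $\mu\geq 2$ that satisfies $\mu h\leq g$ and has the parity of one of these surfaces. Then moves supported in $F\times I$ make $Y\cap X^0$ empty.
\end{proposition}

\begin{proof}
Parity is locally constant on $Y\cap X^0$. Treating the two compact pieces separately, we may assume it is constant. We describe moves over open subsets of $Y$, and extend them to $X$ using a thin tubular neighborhood and a cut-off function.

Choose transverse essential curves $\gamma$ and $\delta$ that cut $F$ into disks. Let $\gamma_s$ and $\delta_\theta$ be parallel copies of them, with $\delta_0=\delta$, forming a product grid near each crossing. Put
\[ A_s=\gamma_s\times I,\qquad B_\theta=\delta_\theta\times I. \]
We choose $\delta$ so that $B_0$ misses the nodes, and we place all new nodes off $B_0$ as well.

When $A_s$ is transverse to $Z_x$ and misses the nodes, its \emph{weight} at $x$ is the number of circles of $H_x\cap A_s$ that are essential in $A_s$. This number has the parity of $H_x$. Consider the statement
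\begin{itemize}
\item[$(*_\mu)$] for each $x\in Y\cap X^0$, some $A_s$ has weight at most $\mu$ at $x$.
\end{itemize}
By compactness, $(*_\mu)$ holds for some $\mu$ of the correct parity. Assuming $(*_\mu)$ with $\mu\geq0$, we will arrange $(*_{\mu-2})$. This suffices, since for negative $\mu$ the statement says that $Y\cap X^0$ is empty.

\medskip
\noindent\emph{Step 1: preparing the annuli.}
Triangulate $Y$ finely. To each vertex $v$ whose closed star meets $X^0$, assign an annulus $A_{s(v)}$ that has weight at most $\mu$ at a nearby point of $Y\cap X^0$. Choose these annuli distinct. Over a neighborhood of the closed star of $v$, isotope the surfaces near $A_{s(v)}$ so that these essential circles become level circles $\gamma_{s(v)}\times\{t\}$. Then cut along $A_{s(v)}$ over the closed star. The supports for different vertices are disjoint. Finally, perturb near $B_0$ so that \eqref{eq:generic} holds.

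By \eqref{eq:cut}, if $x\in X^0$ lies in the closed star of $v$, then $H_x\cap A_{s(v)}$ consists of at most $\mu$ circles. Each of them crosses every vertical line of the annulus once.

For a simplex $\tau$, let $U_\tau$ be the open star of its barycenter in the barycentric subdivision. It lies in the star of every vertex of $\tau$, and $U_\tau$ meets $U_{\tau'}$ only if one simplex is a face of the other. Choose compact sets $C_\tau\subset U_\tau$ that cover $Y$, and discard those that miss $X^0$. Put
\[ K_\tau=B_0\cup\bigcup_{v\in\tau}A_{s(v)}. \]
The annuli of $\tau$ cut $B_0$ into rectangles, which we call \emph{pages}. The components of $\operatorname{int}(F\times I)\rmv K_\tau$ are open balls, which we call \emph{prisms}.

\begin{claim}\label{claim:Alternatives}
For each $x\in C_\tau\cap X^0$, one of the following holds.
\begin{enumerate}
\item[(a)] Some $A_{s(v)}$ with $v\in\tau$ has weight less than $\mu$.
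\item[(b)] Some page contains an arc from its bottom to its top that meets $H_x$ transversely in fewer than $\mu$ points.
\item[(c)] Some prism contains an essential curve of $\wh H_x$.
\item[(d)] $\mu=1$, and the interior of some page contains an essential curve of $\wh H_x$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that none holds. As (c) fails, every curve of $\wh H_x$ missing the graph $H_x\cap K_\tau$ is inessential. So some component $G$ of this graph cuts $\wh H_x$ into disks. If $\mu=0$, then $G$ lies in a page and $\wh H_x$ lies in a ball, which is impossible. So $\mu\geq1$.

As (a) fails, each annulus of $\tau$ meets $H_x$ in exactly $\mu$ circles. They are essential in $\wh H_x$, so they belong to $G$. Hence $G$ consists of these circles and of those components of the graphs in the pages that reach the sides. Each side of each page contains $\mu$ endpoints of this graph.

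In a page, a set of edges separating the left endpoints from the right endpoints is crossed by an arc from bottom to top. Since (b) fails, Menger's theorem gives $\mu$ edge-disjoint paths from left to right. By exchanging tails where two paths cross, we may assume that they only touch. The $i$th path then joins the $i$th endpoint on the left to the $i$th endpoint on the right. At a point where paths touch, $H_x$ is tangent to the page, so the paths can also be pushed off one another in $\wh H_x$.

Let $G_\tau=\delta\cup\bigcup_{v\in\tau}\gamma_{s(v)}$, a graph cutting $F$ into disks. We have found $\mu$ disjoint copies of $G_\tau$ in $\wh H_x$. At every vertex of the $i$th copy, $H_x$ is transverse to the vertical direction with the same co-orientation, because its two sides alternate along each vertical line. So a regular neighborhood of each copy is homeomorphic to a regular neighborhood of $G_\tau$ in $F$, and has genus $h$. It follows that $\mu h\leq g$.

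Let $q=\sum(k_j-1)$, summed over the vertices of $G$ of valence $2k_j\geq4$ in the interiors of the pages. Then $\chi(G)=\mu\chi(G_\tau)-q$. So a neighborhood of $G$ is obtained from the neighborhoods of the $\mu$ copies by attaching $q$ bands. Attaching a band to a surface lowers the Euler characteristic of the capped-off surface by at most two. Therefore
\[ 2-2g\ \geq\ \mu(2-2h)-2q. \]
By \eqref{eq:generic}, $\dim Y\geq q\geq g-1-\mu(h-1)$. For $\mu\geq2$ this contradicts the hypothesis.

If $\mu=1$, then since (d) fails, every cycle of $G$ inside a page is inessential. So the single copy of $G_\tau$ carries all of $H_1(\wh H_x)$. The intersection form of its neighborhood has rank $2h$, and so $g=h$, again a contradiction.
\end{proof}

\noindent\emph{Step 2: lowering the weight.}
Each alternative is an open condition on $x$. So we may write $C_\tau\cap X^0$ as a union of compact sets, on each of which one alternative holds.

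For alternative (c), choose a closed ball in each prism of $\tau$, large enough to contain the essential curves in question. If $\tau$ is a face of $\tau'$, then each prism of $\tau'$ lies in a prism of $\tau$. Working from larger simplices to smaller ones, we may therefore assume that the balls of $\tau'$ lie in the interiors of the balls of $\tau$. There is a $\theta_0>0$ so that all these balls, together with collars of their boundaries, miss $B_\theta$ for $|\theta|<\theta_0$. We also take $\theta_0$ so small that these $B_\theta$ miss the nodes. Cut along parallel copies of the boundary spheres, over subsets of $U_\tau$. A sphere enclosing an essential curve contains an essential circle, so by \eqref{eq:cut} the points of type (c) leave $X^0$.

If $\mu=1$, then (a) and (b) cannot occur, by parity. We treat (d) in the same way as (c), using thin balls around compact parts of the pages, inside the region $|\theta|<\theta_0$. Pages are nested just as prisms are, so the spheres can again be chosen disjoint over overlapping parameter sets. This finishes the case $\mu=1$.

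Now let $x$ be of type (a) or (b). Choose $\theta$ near $0$ with $B_\theta$ transverse to $Z_x$. If (a) holds, some vertical line of $A_{s(v)}\cap B_\theta$ meets $H_x$ in at most $\mu-2$ points, and we do nothing. Otherwise the parallel copy in $B_\theta$ of the page from (b) has $\mu$ endpoints on each side, but fewer than $\mu$ arcs running across. So it contains an arc of $H_x$ with both ends on one side $\ell$. This arc cuts a disk off the page. Push the disk, with everything in it, across $\ell$ by an ambient isotopy supported near the disk. Afterwards the vertical line $\ell$ meets $H_x$ transversely in at most $\mu-2$ points. The same isotopy works at all nearby parameters, and we damp it out with a cut-off function.

Cover the points of types (a) and (b) by finitely many such neighborhoods, and use a different $\theta$ for each. Take the isotopies to have pairwise disjoint supports inside $|\theta|<\theta_0$. Each line $\ell$ is then missed by the support of every move except its own isotopy. The cuts can only remove points of $\ell$ from $H_x$.

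After all these moves, each $x\in Y\cap X^0$ has a vertical line, lying in some $A_s$, that meets $H_x$ transversely in at most $\mu-2$ points. An essential circle in an annulus crosses every vertical line. So a nearby transverse annulus has weight at most $\mu-2$, and $(*_{\mu-2})$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Product}]
If $g=h$, then $H$ is a level surface and has index zero. Otherwise apply Proposition \ref{prop:Descent}, with $N=F\times I$ and $Y=X$, to the family from Lemma \ref{lemma:Criterion}.

If $m=1$, then there is no integer $\mu$ to consider. So every homotopy group of the disk complex vanishes, and it is contractible.

If $m\geq2$, then $g-1-\mu(h-1)$ is smallest at $\mu=m$, where it equals $m-1+r$. So $\pi_{n-1}$ of the disk complex is trivial for all $n<m-1+r$. Proposition \ref{prop:ProductAbove}, with $k=r+1$, shows that $H$ is topologically minimal and gives the upper bound.
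\end{proof}

\subsection{Haken manifolds}

\begin{proof}[Proof of Theorem \ref{theorem:Haken}]
Let $F$ be a connected, two-sided, incompressible surface of positive genus in the manifold $M$. It has index zero. For $n\geq1$, place $H=H(n+1,1)$ in a product neighborhood $F\times I$. Since $F\times\bd I$ is incompressible, an innermost circle argument replaces any compressing disk for $H$ by one in $F\times I$ with the same boundary. So $\D_M(H)=\D_{F\times I}(H)$. By Theorem \ref{theorem:Product}, with $m=n+1$ and $r=0$, the index is exactly $n$.
\end{proof}

The surface just constructed separates $M$ whenever $F$ does, and also whenever $n$ is odd.

\section{Theorem \ref{theorem:Distance}}\label{section:Distance}

\subsection{The construction}

Let $M=V\cup_\Sigma W$ be the splitting of genus $h$ and distance $d$. We take $C\geq2$, so that $d>2g$; in particular, $M$ is irreducible. Scharlemann and Tomova \cite{STo} proved that a Heegaard surface of genus less than $d/2$ is isotopic to $\Sigma$ or to a stabilization of $\Sigma$. So $g\geq h$, and $H$ is determined up to isotopy by $g$. If $g=h$, then $H$ is strongly irreducible and has index one, as claimed. From now on $g>h$.

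Let $N_0=\Sigma\times I$ be a product neighborhood of $\Sigma$, with $V$ below it, and put $N_V=N_0\cup V$ and $N_W=N_0\cup W$. The surface $H(m,k)\subset N_0$ is a Heegaard surface of $M$, since each of its sides is a union of handlebodies joined by 1-handles. So for $m\geq2$ we may take $H=H(m,r+1)$.

\subsection{Bounding from above}

By Lemma \ref{lemma:Handlebody}, the complexes $\D_{N_V}(H(m,k))$ and $\D_{N_W}(H(m,k))$ are contractible. So the cycle $z_k$ bounds a chain $y_V$ in the first and a chain $y_W$ in the second. We will show that the cycle $y_V+y_W$ is not a boundary in $\D_M(H(m,k))$. The chain map of Lemma \ref{lemma:Peel} carries a cycle of this form to one of the same form for $k-1$. We may therefore assume $k=1$.

The curves $t_1,\dots,t_{m-1}$ cut $H(m,1)$ into \emph{sheets} $\Sigma_1,\dots,\Sigma_m$. The surface and the disks bounded by the $t_i$ cut $M$ into regions $R_0,\dots,R_m$. Here $R_0$ and $R_m$ are copies of $V$ and $W$. For $0<i<m$, the region $R_i$ lies between $\Sigma_i$ and $\Sigma_{i+1}$. It is a product over a once-punctured copy of $\Sigma$, and $t_i$ is the core of its vertical boundary. The disks bounded by $t_{i-1}$ and $t_{i+1}$, when these curves exist, lie in $\bd R_i$. We call them the \emph{feet} of $R_i$.

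Put each meridian $x$ in minimal position with the $t_i$. Say that $x$ \emph{encircles} $t_j$ if $x=t_j$, or if $x$ contains an arc that cuts off from a sheet an annulus having $t_j$ as one boundary component. We assign \emph{types} to $x$ as follows.
\begin{itemize}
\item If $x$ encircles some tube curve, its types are the symbols $t_j^*$ for which it encircles $t_j$.
\item Otherwise, $x$ has type $d_i^*$ if it bounds a compressing disk that meets the tube disks only in arcs and has an outermost subdisk in $R_i$. If there are no arcs, the whole disk counts as outermost.
\end{itemize}

In the second case the boundary $\omega$ of the subdisk is essential in $\bd R_i$. Otherwise, by minimality, either $x$ would be a tube curve, or $x$ would contain the frontier of a neighborhood of an arc in $\bd R_i$ running from one foot to the other. That arc crosses $t_i$, and the part of the frontier around its last segment would encircle a tube curve.

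The regions $R_m\cap N_V$ and $R_0\cap N_W$ are collars, and contain no essential disks. So every meridian in $N_V$ has a type other than $d_m^*$, every meridian in $N_W$ has a type other than $d_0^*$, and every meridian in $N_0$ has a type other than these two.

We use the following result of Masur and Schleimer.

\begin{lemma}[{\cite[Lemma 12.20]{MS}}]\label{lemma:MS}
Let $S$ be a compact orientable surface with boundary, and let $D$ be an essential disk in $S\times I$ whose boundary meets $\bd S\times I$ minimally. Then an arc of $\bd D$ in $S\times\{0\}$ and an arc of $\bd D$ in $S\times\{1\}$ project to arcs at distance at most $6$ in the arc complex of $S$.
\end{lemma}

\begin{lemma}\label{lemma:Types}
Consider all the types of the curves in one simplex $\sigma$ of $\D_M(H(m,1))$.
\begin{enumerate}
\item They do not include both $t_j^*$ and $d_j^*$, for any $j$.
\item If they include all of $d_0^*,\dots,d_m^*$, then $d\leq C_1m$ for a universal constant $C_1$.
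\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $x\in\sigma$ encircles $t_j$, and $y\in\sigma$ has type $d_j^*$, with associated curve $\omega\subset\bd R_j$. Each horizontal boundary component of $R_j$ is $\pi_1$-injective, so $\omega$ cannot be isotoped into either of them. In particular $x\neq t_j$.

Thus $x$ cuts off an annulus around $t_j$ in $\Sigma_j$ or $\Sigma_{j+1}$. Any arc of $y$ in that sheet with an end on $t_j$ stays in this annulus, and runs across it to the other boundary circle of the sheet. That circle bounds a foot of $R_j$, and $\omega$ passes through the feet at most once. So $\omega$ meets this horizontal boundary component in at most one arc, which lies in the union of the annulus and the foot. Such an arc is inessential. Hence $\omega$ can be isotoped into the other horizontal boundary component, a contradiction.

(2) Collapse the boundary circles of $\Sigma_i$ to points, identifying the sheet with $\Sigma$. Let $\Pi_i$ be the set of essential simple closed curves in $\Sigma$ that are either closed components of $\sigma\cap\Sigma_i$ or are made from at most two of its arcs. These arcs have disjoint interiors, so curves in $\Pi_i$ have universally bounded intersection numbers. Thus $\Pi_i$ has universally bounded diameter. A curve of type $d_0^*$ shows that $\Pi_1$ meets $\D_V$, and a curve of type $d_m^*$ shows that $\Pi_m$ meets $\D_W$.

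Let $y\in\sigma$ have type $d_i^*$ with $0<i<m$, and let $\omega$ be its associated curve. Cut $\omega$ along $t_i$. All but at most one of the resulting arcs are arcs of $y$ in a sheet. These are essential in the horizontal boundary of $R_i$, because $y$ encircles no tube curve. The exceptional arc passes through a foot and is made from at most two arcs of $y$. If it is inessential, remove it by an isotopy. This joins its two neighbors into a new exceptional arc, again made from two arcs of $y$. Repeat until $\omega$ meets $t_i$ minimally.

Now every arc of $\omega$ closes up to a curve in $\Pi_i$ or $\Pi_{i+1}$. By Lemma \ref{lemma:MS}, these two sets are a universally bounded distance apart. Adding the estimates over $i$ proves (2).
\end{proof}

\begin{proposition}\label{prop:DistanceAbove}
If $m\geq2$ and $d>C_1m$, then $H(m,k)$ is topologically minimal in $M$, with index at most $m+2(k-1)$.
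\end{proposition}

\begin{proof}
The cycle $y_V+y_W$ has dimension $m-1+2(k-1)$. As explained above, it suffices to show that it is not a boundary when $k=1$.

Let $S$ be the $(m-2)$-sphere $\{t_1^*,d_1^*\}*\dots*\{t_{m-1}^*,d_{m-1}^*\}$. Its join with the edge $[d_0^*,d_m^*]$ is an $m$-ball, whose boundary is the suspension $S*\{d_0^*,d_m^*\}$. Let $\mathcal T$ be this ball with the open $m$-simplex $[d_0^*,\dots,d_m^*]$ removed. The suspension is non-zero in $\widetilde H_{m-1}(\mathcal T)$.

By Lemma \ref{lemma:Types}, any choice of one type for each meridian defines a simplicial map to $\mathcal T$, and any two such maps are contiguous. Choose $\rho_0\colon\D_{N_0}\to S$ in this way; we omit the surface from the notation. Extend it, again by choosing types, to three maps
\[ \rho_V\colon\D_{N_V}\to S*d_0^*,\qquad \rho_W\colon\D_{N_W}\to S*d_m^*,\qquad \rho\colon\D_M\to\mathcal T. \]
The curve $t_i$ has only the type $t_i^*$, and $d_i$ has only the type $d_i^*$. So $\rho_0(z_1)$ is the fundamental cycle of $S$. It follows that $\rho_V(y_V)$ and $\rho_W(y_W)$ are the two cones on $S$.

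The map $\rho$ is contiguous to $\rho_V$ and to $\rho_W$ on their domains, and agrees with both on $z_1$. Hence $\rho(y_V+y_W)$ is homologous to the suspension of $S$, and is not a boundary.
\end{proof}

\subsection{Bounding from below}

Let $f\colon M\to[0,1]$ be a sweep-out by copies $\Sigma^t=f^{-1}(t)$ of $\Sigma$, where $f^{-1}(0)$ and $f^{-1}(1)$ are spines of $V$ and $W$. The next lemma adapts the arguments of Hartshorn \cite{Har} and of Scharlemann and Tomova \cite{STo} to levels containing many tangencies.

\begin{lemma}\label{lemma:Level}
There is a universal constant $C_2$ so that the following holds when $d>C_2g$. Let $H'\subset M$ be a closed connected surface of genus $g$ that meets the spines in finitely many points. Suppose that $f|_{H'}$ has isolated critical points off the spines, and that each level meets $H'$ in a finite graph with $\sum(k_j-1)\leq3g$, in the notation of \eqref{eq:generic}. Then there is a regular level $\Sigma^t$ so that either
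\begin{enumerate}
\item some circle of $H'\cap\Sigma^t$ is trivial in $\Sigma^t$ and essential in $H'$, or
\item every circle of $H'\cap\Sigma^t$ is trivial in $\Sigma^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. For a regular value $t$, let $E_t$ be the set of circles of $H'\cap\Sigma^t$ that are essential in $\Sigma^t$. It is non-empty, and all the other circles bound disks in $H'$. We regard $E_t$ as a simplex of the curve complex of $\Sigma$. We will show that $d$ is at most a universal multiple of $g$.

First consider one critical level, and let $G$ be its intersection with $H'$. Let $c^-$ and $c^+$ be circles of intersection just below and just above it. Both run along $G$. Near a vertex of $G$ the surface $H'$ is a graph over the level, and the two circles project into different sectors. So their projections can be arranged to cross only on the edges that they share, and at most once on each. Here edges run between vertices of valence at least four, so there are at most $\sum k_j\leq 6g$ of them. Thus the distance between $c^-$ and $c^+$ is at most $6g+1$.

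For $t$ near $0$, the surface $H'$ misses a meridian disk of the handlebody below $\Sigma^t$, so $E_t$ is within distance one of $\D_V$. Similarly, $E_t$ is within distance one of $\D_W$ for $t$ near $1$. Let $a$ be the supremum of the regular values for which $E_t$ is within distance one of $\D_V$. We may assume $a<1$, since otherwise $d\leq3$. Let $b$ be the infimum of the regular values $t>a$ for which $E_t$ is within distance one of $\D_W$. If $a=b$, the previous paragraph gives the bound. So assume $a<b$. By the previous paragraph again, it suffices to bound the distance between $E_{a+\epsilon}$ and $E_{b-\epsilon}$.

For regular $t\in(a,b)$, every circle of $E_t$ is essential in $H'$. Otherwise one that is innermost in $H'$ would bound a disk meeting $\Sigma^t$ only in trivial circles, and so would lie in $\D_V\cup\D_W$.

Choose regular values from $a+\epsilon$ to $b-\epsilon$, with one critical value between each consecutive pair. Cut $H'$ along the circles of $E_t$ for all these values. As $H'$ is connected, a circle of $E_{a+\epsilon}$ is joined to a circle of $E_{b-\epsilon}$ by a chain of distinct pieces, consecutive ones sharing a boundary circle. We may take each piece $Q$ in the chain to be a component of the part of $H'$ between two consecutive chosen levels, with its trivial boundary circles capped off by disks of $H'$. The projection of that component to $\Sigma$ extends over $Q$.

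Let $c$ and $c'$ be two boundary circles of such a piece $Q$. If $Q$ is an annulus, they are homotopic in $\Sigma$. Otherwise we claim that their intersection number is at most $3|\chi(Q)|$. This is clear if they lie in the same level. If they do not, then each crossing found above lies on a shared edge, and so gives an arc across $Q$ from $c$ to $c'$. These arcs are disjoint, so they fall into at most $3|\chi(Q)|$ parallel families. Two crossings in one family are joined by subarcs of $c$ and $c'$ that are homotopic in $\Sigma$. So they lie on the same pair of lifts to the universal cover, and each family contributes at most one to the intersection number. This proves the claim.

Thus each piece contributes at most $4|\chi(Q)|$ to the distance, and the whole chain contributes at most $4(2g-2)$.
\end{proof}

\begin{proposition}\label{prop:DistanceBelow}
Suppose $d>C_2g$, and let $1\leq n\leq3g-3$. If $m=1$, or if $n<m+r$, then $\pi_{n-1}(\D_M(H))$ is trivial.
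\end{proposition}

\begin{proof}
Start with the family of Lemma \ref{lemma:Criterion}. Choose each disk $D_v$ to lie in a level of $f$ near its pinch point, and choose that point off the other disks. Then any surface passing close to a pinch point has a thin neck there, and so satisfies conclusion (1) of Lemma \ref{lemma:Level}. Perturb the family away from the pinch points. By general position, with $n+1\leq 3g$ parameters, all the remaining surfaces satisfy the hypotheses of that lemma.

So every $x\in X$ has a level as in Lemma \ref{lemma:Level}. Cut along these levels. By \eqref{eq:cut}, for each $x\in X^0$ the surface $H_x$ now misses some level, and hence misses at least one of the two spines.

Let $X_V$ be the set of $x$ for which $H_x$ misses the spine of $W$, and let $X_W$ be the set for which it misses the spine of $V$. These are open sets that cover $X^0$. Choose a smooth function $\psi$ on $X$ that is negative on $X^0\rmv X_W$ and positive on $X^0\rmv X_V$, with $0$ a regular value of both $\psi$ and $\psi|_{\bd X}$. Put $Y=\psi^{-1}(0)$. By compactness there is an $\epsilon>0$ so that, for $x\in X^0$,
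\[ f<1-\epsilon\ \text{ on }H_x\ \text{ if }\psi(x)\leq0,\qquad f>\epsilon\ \text{ on }H_x\ \text{ if }\psi(x)\geq0. \]

Apply Proposition \ref{prop:Descent} to $Y$ and the product $f^{-1}[\epsilon,1-\epsilon]$. If $m=1$, there is no $\mu\geq2$ with $\mu h\leq g$. Otherwise every such $\mu$ is at most $m$, and
\[ \dim Y=n-1<m-1+r=g-1-m(h-1)\leq g-1-\mu(h-1). \]
So we may arrange that $Y\cap X^0=\emptyset$. The moves take place inside the product, so they preserve the two inequalities for $f$.

Now $X^0$ is the union of two disjoint compact sets, according to the sign of $\psi$. Over each of them the surfaces $H_x$ lie in a fixed handlebody. Lemma \ref{lemma:Handlebody} removes both sets, and Lemma \ref{lemma:Criterion} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:Distance}]
Take $C=\max(2,C_1,C_2)$. The case $g=h$ was settled above.

If $m=1$ and $r>0$, then $\D_M(H)$ is non-empty and has dimension at most $3g-4$. By Proposition \ref{prop:DistanceBelow} it is $(3g-4)$-connected, so it is contractible.

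If $m\geq2$, then Proposition \ref{prop:DistanceAbove}, with $k=r+1$, shows that $H$ is topologically minimal with index at most $m+2r$. As $m+r\leq g$, Proposition \ref{prop:DistanceBelow} shows that the index is at least $m+r$.

For the last statement, take $H$ to be the stabilization of $\Sigma$ of genus $nh$.
\end{proof}

\subsection{Hyperbolicity}

\begin{proof}[Proof of Corollary \ref{cor:Random}]
A closed manifold with a Heegaard splitting of distance at least three is hyperbolic, by \cite{Hem} and geometrization. Maher \cite{Mah} proved that there is an $\ell>0$ so that the splitting given by a random word of length $L$ has distance at least $\ell L$, with probability tending to one. Apply Theorem \ref{theorem:Distance}, with any $c<\ell/(Ch)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{App} D. Appel, \emph{Topological indices of surfaces in the 3-sphere}, Bachelor's thesis, Princeton University, 2010.

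\bibitem{Bac} D. Bachman, \emph{Topological index theory for surfaces in 3-manifolds}, Geom. Topol. \textbf{14} (2010), 585--609.

\bibitem{BJ} D. Bachman and J. Johnson, \emph{On the existence of high index topologically minimal surfaces}, Math. Res. Lett. \textbf{17} (2010), 389--394.

\bibitem{Bro} N. Broaddus, \emph{Homology of the curve complex and the Steinberg module of the mapping class group}, Duke Math. J. \textbf{161} (2012), 1943--1969.

\bibitem{CR} M. Campisi and M. Rathbun, \emph{Hyperbolic manifolds containing high topological index surfaces}, Pacific J. Math. \textbf{296} (2018), 305--319.

\bibitem{CT} M. Campisi and L. Torres, \emph{The disk complex and topologically minimal surfaces in the 3-sphere}, arXiv:1912.03329.

\bibitem{CD} M. Carr and S. Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. \textbf{153} (2006), 2155--2168.

\bibitem{CL} A. C.-P. Chu and Y. Li, \emph{Existence of 5 minimal tori in 3-spheres of positive Ricci curvature}, arXiv:2409.09315.

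\bibitem{Har} K. Hartshorn, \emph{Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. \textbf{204} (2002), 61--75.

\bibitem{Hem} J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem{Igu} D. Iguchi, \emph{A proof of Powell's conjecture on the Goeritz group of $S^3$}, arXiv:2605.21905.

\bibitem{Lee} J. H. Lee, \emph{On topologically minimal surfaces of high genus}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2725--2730.

\bibitem{Mah} J. Maher, \emph{Random Heegaard splittings}, J. Topol. \textbf{3} (2010), 997--1025.

\bibitem{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. \textbf{26} (2013), 1--62.

\bibitem{MY} W. H. Meeks III and S.-T. Yau, \emph{The classical Plateau problem and the topology of three-dimensional manifolds}, Topology \textbf{21} (1982), 409--442.

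\bibitem{ST} M. Scharlemann and A. Thompson, \emph{Heegaard splittings of $(\text{surface})\times I$ are standard}, Math. Ann. \textbf{295} (1993), 549--564.

\bibitem{STo} M. Scharlemann and M. Tomova, \emph{Alternate Heegaard genus bounds distance}, Geom. Topol. \textbf{10} (2006), 593--617.

\end{thebibliography}

\end{document}
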